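\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}
\newlist{tfae}{enumerate}{1}
\setlist[tfae,1]{label=(\roman*)}

\newcommand{\TOP}{\mathsf{Top}_0}
\newcommand{\V}{\mathsf{V}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\KZ}{Kock-Z\"oberlein}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}

\title{Kock-Z\"oberlein monads and function spaces}
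\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the {\KZ} monads on T$_0$ spaces whose algebras are sober and admit function spaces of all finite types. Their Eilenberg--Moore categories are precisely the varieties of compact semilattices, with or without top element. We then prove that there are exactly $2^{2^{\aleph_0}}$ such monads, and just as many whose algebras are closed under function spaces. In contrast, up to trivial cases, the filter monad and the proper filter monad are the only {\KZ} monads whose algebras are continuous domains. Finally, among the {\KZ} monads with locally compact sober algebras, exactly four have their free algebras regularly cogenerated by the Sierpi\'nski space.
\end{abstract}

\maketitle

\section{Introduction}

Scott \cite{Sco72} identified the continuous lattices as the injective T$_0$ spaces and showed that they are closed under function spaces. Day and Wyler \cite{Day75,Wyl81} recognised them as the algebras of the filter monad. Escard\'o explained the connection: the filter monad is of {\KZ} type \cite{Koc95,Zob76}, and the algebras of every such monad are characterised by injectivity \cite{Esc98}. Thus {\KZ} monads on the category $\TOP$ of T$_0$ spaces are a general method for producing categories of semantic domains. The method was applied systematically by Escard\'o and Flagg \cite{EF99}, and its abstract theory was developed in \cite{CS11,ASV15}. Hofmann and Sousa \cite{HS17} showed that, for the filter, the proper filter and the prime filter monad, the free algebras belong to a category which has the Sierpi\'nski space as a regular cogenerator.

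These results start from a given monad, and leave open which categories the method is able to produce. For semantics, the decisive requirement is the existence of function spaces. Smyth and Jung \cite{Smy83,Jun90} determined the consequences of this requirement for algebraic and continuous domains. Jia, Jung, Kou, Li and Zhao \cite{JJK+15} showed that quasicontinuous domains yield no further cartesian closed categories, and Jia, Jung and Li \cite{JJL19} proved that a directed complete poset with a core-compact function space is meet-continuous. In these works the spaces carry the Scott topology by assumption, which the algebras of a monad need not do.

In this paper we solve the classification problem for {\KZ} monads with sober algebras. Theorem~\ref{thm:main} states that the algebras admit function spaces of all finite types if and only if the Eilenberg--Moore category is a \emph{variety of compact semilattices}, with or without top element. The monad is not assumed to be a submonad of the filter monad or to be generated by a set of maps, and it may be of {\KZ} type for either of the two orders on $\TOP$. The semilattice operation, the compact Hausdorff topology and the Scott topology all come out of the proof. By function spaces we always mean the exponentials of $\TOP$.

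Section~\ref{sec:background} collects background material. In Section~\ref{sec:csl} we describe compact semilattices as T$_0$ spaces, using techniques of Lawson \cite{Law69,Law73}, and construct their function spaces. Section~\ref{sec:fun} contains the main topological argument: local compactness of function spaces forces binary infima to be jointly continuous. The classification is proved in Section~\ref{sec:class}. It implies that continuous lattices and bounded complete domains are the only non-trivial classes of continuous domains which arise from a {\KZ} monad (Corollary~\ref{cor:domains}).

These two classical examples belong to the smallest non-trivial variety. In Section~\ref{sec:count} we show that there are exactly $2^{2^{\aleph_0}}$ varieties, and equally many closed under function spaces (Theorem~\ref{thm:count}). Finally, in Section~\ref{sec:alg} we prove that the three monads treated in \cite[Section~5]{HS17} can be supplemented by exactly one more.

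\section{Background material on monads and function spaces}
\label{sec:background}

All spaces are T$_0$. The symbol $\le$ denotes the specialisation order and the induced pointwise order on maps, so open sets are upper sets. We write $\Omega X$ for the lattice of open sets of $X$, $\s$ for the Sierpi\'nski space, and $\N=\{1,2,\dots\}$. A space is \df{pointed} if it has a least element $\bot$. A continuous map from an open subspace into a pointed space remains continuous when extended by $\bot$.

An order-enriched monad $\mT=(T,m,e)$ on $\TOP$ is of \df{{\KZ} type} with respect to $\ge$ if $Te_X\ge e_{TX}$ for all $X$, and with respect to $\le$ if the reverse inequality holds. Unless the order is specified, we allow both. We use the following facts, for which we refer to \cite[Section~2]{HS17}.

A space $A$ is an algebra if and only if $e_A$ has a retraction $\alpha$, which is then the unique algebra structure. Hence $\TOP^{\mT}$ is a subcategory of $\TOP$, and this subcategory determines $\mT$ up to isomorphism. Products and retracts of algebras are algebras, and so are equalisers of homomorphisms.

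For $f:X\to A$ with $A$ an algebra, let $\bar f=\alpha\cdot Tf$ be the homomorphism extending $f$. If $\mT$ is of {\KZ} type with respect to $\ge$, then every continuous $g:TX\to A$ satisfies
\begin{equation}\label{eq:kan}
 g\cdot e_X\le f\iff g\le\bar f .
\end{equation}
Indeed, the left side gives $g=\alpha\cdot Tg\cdot e_{TX}\le\alpha\cdot Tg\cdot Te_X\le\bar f$. Moreover, every right adjoint in $\TOP$ between algebras is then a homomorphism. For the other order, the inequalities in \eqref{eq:kan} are reversed. Conversely, a monad which satisfies \eqref{eq:kan} for all free algebras $A$ is order-enriched and of {\KZ} type; for the latter, use $e_{TX}\cdot e_X=Te_X\cdot e_X$.

\begin{examples}\label{exs}
The space $FX$ of filters of $\Omega X$, a subspace of $\s^{\Omega X}$, gives the filter monad $\mF$. Its algebras are the continuous lattices, and its homomorphisms are the maps preserving directed suprema and all infima. The proper filters form a submonad $\mF_1$. Its algebras are the bounded complete domains (including $\varnothing$), and its homomorphisms are the maps preserving directed suprema and non-empty infima \cite{Wyl85,EF99}. The prime filters form a submonad $\mF_2$, whose algebras are the stably compact spaces \cite{Sim82}. The filters which are prime or improper form a submonad $\mF_2^+$. All four are of {\KZ} type with respect to $\ge$, and their free algebras are spectral spaces.
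\end{examples}

For the following topological facts we refer to \cite{GHK+03}. A space is \df{locally compact} if every point has a base of compact neighbourhoods. A space $A$ is exponentiable if and only if $\Omega A$ is a continuous lattice; for sober $A$ this is equivalent to local compactness. We write $[A,B]$ for the space of continuous maps with the compact-open topology, and put
\[
 \langle P,Q\rangle=\{f\in[A,B]\mid f(P)\subseteq Q\}
\]
for arbitrary subsets $P\subseteq A$ and $Q\subseteq B$. If $A$ is locally compact, then $[A,B]$ is the exponential. In this case $[A,B]$ is sober whenever $B$ is, because $B$ is an equaliser of maps between powers of $\s$, the functor $[A,-]$ preserves limits, and $[A,\s]$ is a continuous lattice with the Scott topology. We also note that
\begin{equation}\label{eq:power}
 \text{if $A^{\N}$ is locally compact, then $A$ is compact,}
\end{equation}
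since a neighbourhood in $A^{\N}$ projects onto almost all factors.

A space is stably compact if and only if it is locally compact and every ultrafilter has a largest limit. These largest limits are the limits for the compact Hausdorff \df{patch topology}. In this way stably compact spaces correspond to compact Hausdorff spaces with a closed partial order; the inverse construction takes the open upper sets. The correspondence respects products and patch-closed subspaces. A continuous map is patch-continuous if and only if preimages of compact saturated sets are compact. Directed sets converge in the patch topology to their suprema, and filtered sets to their infima (see \cite[Sections~VI-1 and VI-6]{GHK+03}).

\section{Compact semilattices as T$_0$ spaces}
\label{sec:csl}

\begin{definition}
A \df{compact semilattice} is a possibly empty compact Hausdorff space with a continuous semilattice operation $\wedge$. We always regard it as a stably compact space by means of its open upper sets, so the original topology is the patch topology. A \df{morphism} of compact semilattices is a patch-continuous map preserving $\wedge$.
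\end{definition}

The word \emph{homomorphism} is reserved for algebras of monads. A compact semilattice has non-empty infima and directed suprema, and morphisms preserve them. The compact semilattices which are continuous posets are the bounded complete domains, and Lawson \cite{Law70} showed that there are others. The next two results are variants of the intrinsic description of compact semilattices in \cite{Law73} and \cite[Chapter~VI]{GHK+03}. We prove them in the form needed here.

\begin{proposition}\label{prop:csl}
For a space $A$, the following assertions are equivalent.
\begin{tfae}
\item $A$ is a compact semilattice.
\item $A$ is sober and locally compact, it has non-empty infima, and the map $\wedge:A\times A\to A$ is continuous.
\end{tfae}
In this case $A$ carries the Scott topology.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). A compact saturated set $K$ is closed under filtered infima: for a filtered $P\subseteq K$, the closed sets $\dn p$ with $p\in P$ have a common point in $K$.

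Call a sequence $(V_n)$ of open neighbourhoods of $x$ \emph{rapid} if there are compact saturated sets $K_n$ with
\[
 V_{n+1}\wedge V_{n+1}\subseteq K_n\subseteq V_n .
\]
Every sequence of neighbourhoods of $x$ can be refined termwise to a rapid one. The set $Q=\bigcap V_n=\bigcap K_n$ is closed under binary and filtered infima, so it has a least element $q$, and $q\le x$.

Let $x_n\in V_n$ for all $n$. Induction on $k$, for all $n$ simultaneously, gives $x_{n+1}\wedge\dots\wedge x_{n+k}\in K_n$. Hence $\bigwedge_{m>n}x_m\in K_n$. The directed supremum $z$ of these elements exists by sobriety and belongs to $Q$. Thus
\begin{equation}\label{eq:liminf}
 \text{$q\le z$, and $z$ lies in every Scott-closed set containing all $x_n$.}
\end{equation}

The elements $q$ obtained from the rapid sequences at $x$ form a directed set. Its supremum is $x$, because every neighbourhood of $x$ contains one of them. If $C$ is Scott-closed and $x\in\cl C$, then all of them lie in $C$ by \eqref{eq:liminf}, so $x\in C$. Since closed sets of a sober space are Scott-closed, $A$ carries the Scott topology.

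Let $\fu$ be an ultrafilter on $A$ and $L=\bigcap_{Z\in\fu}\cl Z$ its set of limits, which contains $\bot$. Let $W,W'$ be open sets meeting $L$. Choose rapid sequences $(V_n)$ inside $W$ and $(V_n')$ inside $W'$ at points of $L$, with associated elements $q,q'$. For $Z\in\fu$, choose $x_n\in Z\cap V_n\cap V_n'$. By \eqref{eq:liminf}, $q$ and $q'$ have an upper bound in $\cl Z$. Consequently $q\vee q'$ exists and belongs to $L\cap W\cap W'$. So $L$ is irreducible and has a largest element, and $A$ is stably compact.

Finally, let an ultrafilter on $A\times A$ have largest limit $(a,b)$. Its image under $\wedge$ converges to $a\wedge b$. Every limit of this image is also a limit of both projections of the ultrafilter, hence lies below $a\wedge b$. Thus $\wedge$ is patch-continuous.
\end{proof}

\begin{lemma}\label{lem:adj}
Let $h:A\to B$ be a continuous map between compact semilattices which preserves non-empty infima. Then $D=\dn h(A)$ is closed, the map
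\[
 d:D\to A,\qquad d(y)=\min\{a\in A\mid y\le h(a)\},
\]
is continuous, and $h$ is a morphism. If $h$ is surjective, then $h\cdot d=\id_B$.
\end{lemma}

\begin{proof}
For a directed set $P\subseteq D$ we have $\bigvee P\le h(\bigvee d(P))$. Hence $D$ is Scott-closed and $d$ preserves directed suprema, so the first two claims follow from Proposition~\ref{prop:csl}. For compact saturated $K\subseteq B$, the set $h^{-1}(K)=\up d(K\cap D)$ is compact. The last claim follows from $h\cdot d\cdot h=h$.
\end{proof}

\begin{proposition}\label{prop:exp}
If $A$ and $B$ are compact semilattices, then so is $[A,B]$, with pointwise binary infima.
\end{proposition}

\begin{proof}
We may assume $B\neq\varnothing$, and we apply Proposition~\ref{prop:csl}. The space $[A,B]$ is sober, and the pointwise operation $\wedge$ is continuous since $[A,-]$ preserves products. A set of maps with an upper bound has a pointwise supremum, which is Scott-continuous. Hence $[A,B]$ has non-empty infima.

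It remains to prove local compactness. Let $f\in\langle K,O\rangle$ with $K$ compact and $O$ open. Choose a compact saturated $Q\subseteq O$ with $f(K)\subseteq\intr Q$, and then an open $U$ and a compact $K'$ with $K\subseteq U\subseteq K'\subseteq f^{-1}(\intr Q)$. Then $\langle U,Q\rangle$ is a neighbourhood of $f$ inside $\langle K,O\rangle$. Finite intersections of such sets are compact provided that every ultrafilter $\fu$ on $[A,B]$ has a limit $g$ such that
\begin{equation}\label{eq:limit}
 \langle U,Q\rangle\in\fu\implies g\in\langle U,Q\rangle
\end{equation}
for all open $U$ and compact saturated $Q$. We construct such a limit.

Put $Z(U)=\{h(a)\mid h\in Z,\ a\in U\}$. For $x\in A$, let $C_x$ be the intersection of the patch closures of the sets $Z(U)$, where $Z\in\fu$ and $U$ is an open neighbourhood of $x$. This is a non-empty patch-closed set, and we claim that it is filtered.

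Suppose that $y,y'\in C_x$ have no lower bound in $C_x$. The set $\dn y$ is the filtered intersection of the closed lower sets which are patch neighbourhoods of $y$. By compactness, there are such neighbourhoods $D$ of $y$ and $D'$ of $y'$, and there are $Z$ and $U$ as above, with
\[
 Z(U)\cap D\cap D'=\varnothing .
\]
Choose an open $U'\ni x$ with $U'\wedge U'\subseteq U$. The set of all $h$ for which $h(U')$ meets $D$ intersects every member of $\fu$, so it belongs to $\fu$. The same holds for $D'$. Hence there are $h\in Z$ and $a,a'\in U'$ with $h(a)\in D$ and $h(a')\in D'$. Then $h(a\wedge a')\in Z(U)\cap D\cap D'$, a contradiction.

Therefore $C_x$ has a least element $g(x)$. Since compact saturated sets are patch-closed, $\langle U,Q\rangle\in\fu$ implies $g(U)\subseteq Q$. If $Q$ is a compact saturated neighbourhood of $g(x)$, then $C_x\subseteq\intr Q$. By compactness, $\langle U,Q\rangle\in\fu$ for some open $U\ni x$. This shows that $g$ is continuous. If $g\in\langle K,O\rangle$, then finitely many such sets $U$, with $Q\subseteq O$, cover $K$; hence $\langle K,O\rangle\in\fu$. So $\fu$ converges to $g$, and \eqref{eq:limit} holds.
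\end{proof}

\section{Locally compact function spaces}
\label{sec:fun}

We now prove a converse of Proposition~\ref{prop:exp}. As in \cite{Smy83,Jun90,JJK+15}, the plan is to turn a defect of a space into a defect of a function space. Since the topology is not known to be the Scott topology, the required maps have to be built from open and closed sets alone.

If a space $B$ has binary infima and $\wedge$ is not continuous, then there are an open set $W$ and a point $y\in W$ such that
\begin{equation}\label{eq:bad}
 \text{every neighbourhood of $y$ contains points $b,b'$ with $b\wedge b'\notin W$.}
\end{equation}
To see this, take $y=y_1\wedge y_2$ for a point of discontinuity $(y_1,y_2)$. Every open set containing $y$ contains both $y_1$ and $y_2$.

\begin{lemma}\label{lem:osc}
Let $B$ be a pointed space with binary infima for which $\wedge$ is not continuous. Let $C$ be locally compact, $U\subseteq C$ open and $c\in U$. Assume that, for all $b,b'\in B$ and every neighbourhood $N\subseteq U$ of $c$, there is a continuous map $h:U\to B$ with
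\[
 h(U)\subseteq\up b\cup\up b'\qquad\text{and}\qquad b,b'\in h(N).
\]
Then $[C,B]$ is not locally compact.
\end{lemma}

\begin{proof}
Take $y\in W$ as in \eqref{eq:bad}, and let $f$ have value $y$ on $U$ and $\bot$ elsewhere. Suppose that $f$ has a compact neighbourhood $\mathcal K\subseteq\langle\{c\},W\rangle$. A subbasic open set $\langle K,O\rangle$ containing $f$ is either the whole space or satisfies $K\subseteq U$ and $y\in O$. Hence $\langle U,V\rangle\subseteq\mathcal K$ for some open $V\ni y$.

Fix $b,b'\in V$ with $b\wedge b'\notin W$. For each $N$, extend the map given by the hypothesis by $\bot$. We obtain a net $(h_N)$ in $\mathcal K$, which has a cluster point $g\in\mathcal K$. Since $g(c)\in W$, we may assume $g(c)\nleq b$. Choose a compact neighbourhood $K$ of $c$ with $g\in\langle K,B\setminus\dn b\rangle$. This open set contains no $h_N$ with $N\subseteq K$, a contradiction.
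\end{proof}

\begin{lemma}\label{lem:top}
Let $A$ be a pointed locally compact space with binary infima and a top element. If $[A,A]$ is locally compact, then $\wedge$ is continuous.
\end{lemma}

\begin{proof}
Otherwise take $y\in W$ as in \eqref{eq:bad}. We apply Lemma~\ref{lem:osc} with $B=C=A$, $U=W$ and $c=y$. Given $N$, choose $a,a'\in N$ with $a\wedge a'\notin U$. Then $U\cap\dn a$ and $U\cap\dn a'$ are disjoint and closed in $U$. The map with value $b$ on the first set, $b'$ on the second and $\top$ on the rest of $U$ has the required properties.
\end{proof}

Without a top element this map is not available. The next lemma allows us to pass to principal ideals.

\begin{definition}
A sequence $(a_n)$ is \df{separated} if there is an open set $U$, containing all $a_n$ and some cluster point of the sequence, such that
\[
 U\cap\dn a_n\cap\cl\{a_m\mid m>n\}=\varnothing\qquad\text{for all $n$.}
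\]
\end{definition}

\begin{lemma}\label{lem:zorn}
Let $A$ be a locally compact sober space without separated sequences. If $D\subseteq A$ is a lower set and $c\in\cl D$, then $c\in\cl(D\cap\dn p)$ for some $p\in A$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the family of closed sets $C$ with $c\in\cl(D\cap C)$. Suppose that a non-empty chain in $\mathcal C$ has intersection $C_\infty\notin\mathcal C$. Choose compact sets $K',K$ and an open set $U$ with
\[
 c\in\intr K',\qquad K'\subseteq U\subseteq K,\qquad K\cap D\cap C_\infty=\varnothing .
\]
Start with any member $C_1$ of the chain. Given $C_n$, choose $a_n\in K'\cap D\cap C_n$. The compact set $K\cap\dn a_n$ is contained in $K\cap D$, so it misses $C_\infty$. It therefore misses some member $C_{n+1}\subseteq C_n$ of the chain. The sequence $(a_n)$ has a cluster point in $K'$, and $\cl\{a_m\mid m>n\}\subseteq C_{n+1}$. So it is separated, a contradiction.

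By Zorn's lemma, $\mathcal C$ has a minimal member $C$, and $c\in C$. If $C$ is the union of two closed sets, then one of them belongs to $\mathcal C$. Hence $C$ is irreducible, and $C=\dn p$ for some $p$.
\end{proof}

\begin{theorem}\label{thm:spaces}
Let $A$ be a locally compact sober space with non-empty infima. Then the following assertions are equivalent.
\begin{tfae}
\item $A$ is a compact semilattice.
\item $[C,C']$ is locally compact, for all closed subspaces $C,C'$ of $A$.
\end{tfae}
If $A$ has a top element, they are also equivalent to local compactness of $[A,A]$.
\end{theorem}

\begin{proof}
Closed subspaces of a compact semilattice are compact semilattices. So Propositions~\ref{prop:csl} and \ref{prop:exp} and Lemma~\ref{lem:top} give (i)$\Rightarrow$(ii) and the last statement. Assume (ii), and suppose that $\wedge$ is not continuous.

First, $A$ has no separated sequence. Suppose that $(a_n)$ is one, with open set $U$ and cluster point $c\in U$, and put $C=\cl\{a_n\mid n\in\N\}$. The sets $D_n=U\cap\dn a_n$ are pairwise disjoint. Each is clopen in $U\cap C$, since its complement there is the trace of the closed set $\cl\{a_m\mid m\ne n\}$. Every neighbourhood of $c$ contains points $a_n$ and $a_m$ with $n\ne m$. The map with value $b$ on $D_n$ and $b'$ on the rest of $U\cap C$ is then as required in Lemma~\ref{lem:osc}. So $[C,A]$ is not locally compact, contrary to (ii).

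Secondly, $\wedge$ is continuous on every $\dn p$, by Lemma~\ref{lem:top}. Take $y\in W$ as in \eqref{eq:bad}, and choose an open $V\ni y$ with $(V\cap\dn y)\wedge(V\cap\dn y)\subseteq W$. The lower set
\[
 D=\{a\in A\mid a\wedge y\notin V\}
\]
does not contain $y$. If $y\in\cl D$, then Lemma~\ref{lem:zorn} gives $p$ with $y\in\cl(D\cap\dn p)$. Then $y\le p$, so $D\cap\dn p$ is closed, and $y\in D$, which is false. Hence $A\setminus\cl D$ is a neighbourhood of $y$. For $b,b'$ in it we have
\[
 b\wedge b'\ge(b\wedge y)\wedge(b'\wedge y)\in W,
\]
contradicting \eqref{eq:bad}. Thus $\wedge$ is continuous, and Proposition~\ref{prop:csl} applies.
\end{proof}

\section{Monads and varieties}
\label{sec:class}

\begin{definition}
A \df{variety} is a class $\V$ of compact semilattices closed under products, patch-closed subsemilattices and images under surjective morphisms. It gives rise to three subcategories of $\TOP$:
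\begin{itemize}
\item $\V$ itself, with all morphisms;
\item $\V^\top$, the members with a top element and the morphisms preserving it;
\item $\V^\top_\varnothing$, obtained from $\V^\top$ by adding the empty space and the maps out of it.
\end{itemize}
A variety, or a monad, is \df{trivial} if all its members, or algebras, have at most one point.
\end{definition}

\begin{proposition}\label{prop:exist}
For every variety $\V$, each of $\V$, $\V^\top$ and $\V^\top_\varnothing$ is the Eilenberg--Moore category of a {\KZ} monad on $\TOP$.
\end{proposition}

\begin{proof}
Let $\mathsf C$ be $\V$ or $\V^\top$. By a subobject we mean a patch-closed subsemilattice, containing $\top$ in the second case. An object generated by the image of a space $X$ has at most $2^{2^{|X|+\aleph_0}}$ points. So we can choose a representative set of the continuous maps $X\to A_j$ whose image generates $A_j\in\mathsf C$. Let $TX$ be the subobject of $\prod_jA_j$ generated by the image of $X$, and $e_X:X\to TX$ the induced map. Every $f:X\to A$ with $A\in\mathsf C$ extends to a unique $\bar f:TX\to A$ in $\mathsf C$. For $\mathsf C=\V^\top_\varnothing$ we proceed as for $\V^\top$, except that $T\varnothing=\varnothing$. In each case we obtain a monad $\mT$.

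Let $g:TX\to A$ be continuous with $g\cdot e_X\le f$, and put $E=\{t\mid g(t)\le\bar f(t)\}$. This set contains $e_X(X)$, is closed under $\wedge$, and contains $\top$ if $\bar f$ preserves it. If $t\notin E$, choose a compact saturated neighbourhood $K$ of $g(t)$ with $\bar f(t)\notin K$. Then $g^{-1}(\intr K)\setminus\bar f^{-1}(K)$ is a patch neighbourhood of $t$ missing $E$. Hence $E$ is a subobject, and $E=TX$. This proves \eqref{eq:kan}, so $\mT$ is of {\KZ} type.

The category $\mathsf C$ is contained in $\TOP^{\mT}$. Conversely, let $(X,\alpha)$ be an algebra. As a retract of $TX$, the space $X$ is sober and locally compact. By \eqref{eq:kan}, $e_X\cdot\alpha\le\id$, so $\alpha$ is a surjective right adjoint. Therefore $X$ has non-empty infima, $\alpha$ preserves all existing infima, and $x\wedge y=\alpha(e_X(x)\wedge e_X(y))$ is continuous. By Proposition~\ref{prop:csl} and Lemma~\ref{lem:adj}, $X$ and $\alpha$ belong to $\mathsf C$. Finally, a homomorphism $h:(X,\alpha)\to(Y,\beta)$ satisfies $h\cdot\alpha=\beta\cdot Th\in\mathsf C$. Since $\alpha$ is a surjection in $\mathsf C$, and hence a quotient map for the patch topologies, $h$ belongs to $\mathsf C$.
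\end{proof}

In the other direction, we first extract least elements from function spaces, and then infima from least elements.

\begin{lemma}\label{lem:pointed}
Let $A\ne\varnothing$. If $A^{\N}$ and $[A^{\N},A^{\N}]$ are locally compact, then $A$ is pointed.
\end{lemma}

\begin{proof}
By \eqref{eq:power}, $[A^{\N},A]$ is compact. So the sequence of projections $\pi_n$ has a cluster point $g$. Fix $x\in A^{\N}$, let $O$ be an open set containing $g(x)$, and choose a compact neighbourhood $K$ of $x$ with $g(K)\subseteq O$. Then $\pi_n(K)\subseteq O$ for infinitely many $n$, whereas $\pi_n(K)=A$ for almost all $n$. Hence $O=A$, and $g(x)$ is the least element.
\end{proof}

\begin{proposition}\label{prop:infs}
Let $\mT$ be a {\KZ} monad whose non-empty algebras are pointed and locally compact. Then the following assertions hold.
\begin{enumerate}
\item $\mT$ is of {\KZ} type with respect to $\ge$. If $\mT$ is non-trivial, then $\s$ is an algebra.
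\item Algebras have non-empty infima, and homomorphisms preserve them.
\item If every $e_X$ has dense image, then closed subspaces of algebras are algebras.
\item Otherwise, non-empty algebras have top elements, and homomorphisms preserve them.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\mT$ is trivial, then $Te_X=e_{TX}$. Otherwise $\s$ is a retract of a pointed algebra with at least two points, so it is an algebra. Suppose that $\mT$ is of {\KZ} type with respect to $\le$. By the dual of \eqref{eq:kan} for $A=\s$, the map $e_X^{-1}:\Omega TX\to\Omega X$ has a left adjoint section. Both maps preserve unions, so $\Omega X$ is a Scott-continuous retract of a continuous lattice, and hence is continuous. This is false for $X=\mathbb Q$.

(2) Let $I$ be a non-empty discrete space and $f:I\to A$ a family in an algebra. The value $\bar f(\bot)$ at the least element of $TI$ is a lower bound of the family. If $c$ is any lower bound, then \eqref{eq:kan}, applied to the constant map $c$, gives $c\le\bar f(\bot)$. Homomorphisms $h$ preserve this infimum because $h\cdot\bar f=\overline{h\cdot f}$.

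(3) Let $i:C\to A$ be the inclusion of a closed subspace. By density, $\bar i$ takes values in $C$. So $e_C$ has a retraction.

(4) Let $O\subseteq TX$ be an open set missing $e_X(X)$, and $t\in O$. For a non-empty algebra $A$, let $f_A:X\to A$ be constant with value $\bot$. For $a\in A$, apply \eqref{eq:kan} to the map with value $a$ on $O$ and $\bot$ elsewhere. We obtain $a\le\overline{f_A}(t)$, so $\overline{f_A}(t)$ is the top element. A homomorphism $h:A\to B$ preserves it since $h\cdot\overline{f_A}=\overline{h\cdot f_A}\ge\overline{f_B}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mT$ be a {\KZ} monad on $\TOP$ with sober algebras. Then the following assertions are equivalent.
\begin{tfae}
\item The algebras belong to some class of exponentiable spaces which is closed under finite products and exponentials.
\item $[A,B]$ is locally compact, for all algebras $A$ and $B$.
\item Every algebra is a compact semilattice.
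\item $\TOP^{\mT}$ is one of $\V$, $\V^\top$ and $\V^\top_\varnothing$, for a unique variety $\V$.
\end{tfae}
Up to isomorphism, each non-trivial variety arises from exactly three such monads, and the trivial variety from two.
\end{theorem}

\begin{proof}
(iv)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) follows from Proposition~\ref{prop:exp}. Under (i), every algebra $A$ is locally compact. So $[A,B]$ is the exponential, and it is sober and exponentiable; this gives (ii).

(ii)$\Rightarrow$(iii). Every algebra $A\cong[1,A]$ is locally compact. Non-empty algebras are pointed by Lemma~\ref{lem:pointed}, so Proposition~\ref{prop:infs} applies. Either all closed subspaces of algebras are algebras, or all non-empty algebras have a top element. In both cases Theorem~\ref{thm:spaces} gives (iii).

(iii)$\Rightarrow$(iv). Proposition~\ref{prop:infs} applies again; we call its cases (3) and (4) the \emph{dense} and the \emph{unital} case. Homomorphisms are morphisms, by Lemma~\ref{lem:adj}. Call a subset of an algebra \emph{admissible} if it is a patch-closed subsemilattice which, in the unital case, contains $\top$. We claim that
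\begin{equation}\label{eq:gen}
 \text{an admissible set $B$ with $e_X(X)\subseteq B\subseteq TX$ equals $TX$.}
\end{equation}
Apply Lemma~\ref{lem:adj} to the inclusion of $B$. The closed set $\dn B$ contains a dense set or the top element, so it is $TX$. Hence $d(t)=\min(B\cap\up t)$ defines a continuous map $d:TX\to TX$ with $d\ge\id$ and $d\cdot e_X=e_X$. By \eqref{eq:kan}, $d\le\id$. This proves \eqref{eq:gen}. We deduce three facts.
\begin{enumerate}[label=(\alph*)]
\item A morphism $h:(A,\alpha)\to(B,\beta)$ between non-empty algebras, preserving $\top$ in the unital case, is a homomorphism. Indeed, the equaliser of $h\cdot\alpha$ and $\beta\cdot Th$ is admissible and contains $e_A(A)$. If $\varnothing$ is an algebra, then $T\varnothing=\varnothing$, and all maps from it to algebras are homomorphisms.
\item An admissible subset $B$ of an algebra is an algebra. Indeed, for the inclusion $i$, the set $\bar i^{\,-1}(B)\subseteq TB$ is admissible and contains $e_B(B)$. So $\bar i$ gives a retraction of $e_B$.
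\item The image of an algebra under a surjective morphism is an algebra, since it is a retract by Lemma~\ref{lem:adj}.
\end{enumerate}
In the dense case, these facts say that $\TOP^{\mT}$ is a variety with all its morphisms.

In the unital case, let $\V$ consist of the compact semilattices isomorphic to patch-closed subsemilattices of algebras. It is closed under products and patch-closed subsemilattices. If $\mT$ is trivial, then (iv) is clear, so assume that $\s$ is an algebra. Write $A^+$ for $A$ with a new, patch-isolated top element. If $A$ is a patch-closed subsemilattice of a non-empty algebra $B$, then
\[
 A^+\cong(A\times\{0\})\cup\{(\top,1)\}\subseteq B\times\s
\]
is admissible. Hence $A\in\V$ if and only if $A^+$ is an algebra. A surjective morphism $A\to A'$ extends to a surjective morphism $A^+\to A'^+$, so $\V$ is a variety by (c). If $A\in\V$ has a top element, then it is an image of $A^+$, hence an algebra. Together with (a), this shows that $\TOP^{\mT}$ is $\V^\top$ or $\V^\top_\varnothing$.

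It remains to count the monads and prove uniqueness. A non-empty compact semilattice $A$ embeds into $\prod_{a\in A}\dn a$ by $x\mapsto(x\wedge a)_a$, and this product has a top element. So every variety $\V$ is recovered from each of its three categories by taking patch-closed subsemilattices. All three categories occur, by Proposition~\ref{prop:exist}. A non-trivial variety contains $\s$, hence also $\s^2\setminus\{(1,1)\}$, so its three categories are distinct. For the trivial variety, $\V=\V^\top_\varnothing\ne\V^\top$.
\end{proof}

In particular, the free compact semilattice monad has the largest category of algebras among all monads satisfying these conditions. At the other end we find the classical examples.

\begin{corollary}\label{cor:domains}
Let $\mT$ be a non-trivial {\KZ} monad on $\TOP$ whose algebras are continuous domains with the Scott topology. Then $\mT$ is isomorphic to $\mF_1$, to $\mF$, or to the variant of $\mF$ which fixes the empty space.
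\end{corollary}

\begin{proof}
Let $A$ be a non-empty algebra. Since the product space $A^{\N}$ is a domain, some $\up y\subseteq A^{\N}$ has non-empty interior. Then $\up y_n=A$ for almost all $n$, so $A$ is pointed. By Proposition~\ref{prop:infs}, the algebras are bounded complete domains, hence compact semilattices. Let $\V$ be the variety given by Theorem~\ref{thm:main}. For $A\in\V$, either $A$ or $A^+$ is an algebra, so $A$ is a bounded complete domain. Conversely, $\s\in\V$, and every bounded complete domain $A$ is an image of the patch-closed subsemilattice $F_1A$ of a power of $\s$. So $\V$ is the class of bounded complete domains, and we conclude by Examples~\ref{exs}.
\end{proof}

Consequently, no {\KZ} monad on $\TOP$ has as its algebras exactly the pointed continuous domains, the pointed L-domains or the pointed FS-domains, whatever homomorphisms are chosen.

\section{The number of varieties}
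\label{sec:count}

We separate varieties by equicontinuity conditions on infima of growing arity. The separating examples are versions of Lawson's construction \cite{Law70}, from which we take the idea of using slowly growing logarithmic weights on finite semilattices. The parameters are chosen so that different arities do not interact.

For $n\in\N$, define
\[
 k_1=1,\qquad k_{n+1}=2^{n!}k_n,\qquad I_n=\{1,\dots,k_{n+1}\}.
\]

\begin{definition}
For open subsets $V,W$ of a compact semilattice $A$, we write $V\prec_nW$ if the following holds for every family $(a_i)_{i\in I_n}$ in $A$: whenever $\bigwedge_{i\in J}a_i\in V$ for all $J\subseteq I_n$ with $1\le|J|\le k_n$, then $\bigwedge_{i\in I_n}a_i\in W$. For $Z\subseteq\N$, we call $A$ \df{$Z$-tame} if, for every open $W$ and $x\in W$, there is an open $V\ni x$ with $V\prec_nW$ for all $n\in Z$.
\end{definition}

The relation $\prec_n$ is preserved by shrinking $V$, by enlarging $W$, and by taking finite intersections on both sides. So it suffices to test tameness for $W$ in a subbase. By continuity of finite infima, adding finitely many elements to $Z$ does not change the notion.

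\begin{lemma}\label{lem:tame}
The $Z$-tame compact semilattices form a variety. If $B$ is $Z$-tame, then so is $[A,B]$, for every compact semilattice $A$.
\end{lemma}

\begin{proof}
Closure under products and patch-closed subsemilattices is immediate. Let $h:A\to B$ be a surjective morphism with $A$ tame, and let $d$ be its section from Lemma~\ref{lem:adj}. For an open $W\subseteq B$ and $y\in W$, choose $V\ni d(y)$ with $V\prec_nh^{-1}(W)$ for all $n\in Z$. Then $d^{-1}(V)\prec_nW$, because
\[
 \bigwedge_{i\in J}d(b_i)\ge d\Big(\bigwedge_{i\in J}b_i\Big)
 \qquad\text{and}\qquad
 h\Big(\bigwedge_{i\in I_n}d(b_i)\Big)=\bigwedge_{i\in I_n}b_i .
\]

Now let $B$ be tame and $f\in\langle K,O\rangle\subseteq[A,B]$, with $K$ compact and $O$ open. For $x\in K$, choose $V_x\ni f(x)$ with $V_x\prec_nO$ for all $n\in Z$, and a compact neighbourhood $K_x\subseteq f^{-1}(V_x)$ of $x$. Finitely many $K_x$ cover $K$. The intersection $\mathcal V$ of the corresponding sets $\langle K_x,V_x\rangle$ contains $f$. Since finite infima are pointwise, $\mathcal V\prec_n\langle K,O\rangle$ for all $n\in Z$.
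\end{proof}

For $s\subseteq I_n$, put
\[
 \sigma_n(s)=\frac1{n!}\log_2\max\{1,|s|/k_n\}.
\]
The function $\sigma_n$ is monotone, it vanishes when $|s|\le k_n$, and $\sigma_n(I_n)=1$. Moreover,
\begin{equation}\label{eq:sigma}
 \sigma_n(s^1\cup\dots\cup s^p)\le\max_i\sigma_n(s^i)+\frac{\log_2p}{n!}.
\end{equation}
For an infinite set $Y\subseteq\N$, consider the compact metrisable space
\[
 M_Y=\Big\{(r,s)\in[0,1]\times\prod_{n\in Y}\mathcal P(I_n)\ \Big|\ \sigma_n(s_n)\le r\text{ for all }n\in Y\Big\},
\]
where the power sets are discrete. Order it by $(r,s)\le(r',s')$ if $r\ge r'$ and $s_n\supseteq s'_n$ for all $n\in Y$. Binary infima are given by
\[
 (r,s)\wedge(r',s')=\Big(\max\big\{r,r',\sup_{n\in Y}\sigma_n(s_n\cup s_n')\big\},\ (s_n\cup s'_n)_{n\in Y}\Big).
\]
By \eqref{eq:sigma}, omitting the terms with $n>m$ changes the first coordinate by at most $1/m!$. So this coordinate is a uniform limit of continuous functions, and $M_Y$ is a compact semilattice.

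\begin{lemma}\label{lem:indep}
$M_Y$ is $Z$-tame if and only if $Y\cap Z$ is finite.
\end{lemma}

\begin{proof}
For $x=(r,s)$ and $m\in\N$, consider the open upper set
\[
 B_m(x)=\{(r',s')\mid r'<r+1/m,\text{ and }s_j'\subseteq s_j\text{ for all }j\in Y\text{ with }j\le m\}.
\]
The patch closures of these sets decrease to $\up x$. By compactness, the sets $B_m(x)$ form a neighbourhood base at $x$.

Let $Y\cap Z$ be infinite, and let $x=(0,(\varnothing)_j)$ be the top element. Given $m$, choose $n\in Y\cap Z$ with $n>m$. For $i\in I_n$, let $a_i$ be obtained from $x$ by putting $\{i\}$ in position $n$. The infimum of at most $k_n$ of these elements has first coordinate $0$ and lies in $B_m(x)$. The infimum of all of them has first coordinate $1$. So $B_m(x)\prec_nB_1(x)$ fails, and $M_Y$ is not $Z$-tame.

For the converse, it suffices to show that $B_{2m}(x)\prec_nB_m(x)$, for all $x=(r,s)$, all $m$ and all $n\notin Y$. Let $a_i=(r_i,s^i)$, $i\in I_n$, be a family such that the infima of at most $k_n$ members lie in $B_{2m}(x)$. Let $r^*$ be the maximum of $r$ and the first coordinates of these finitely many infima. Then $r^*<r+1/(2m)$. For $j\in Y$, put $t_j=\bigcup_is^i_j$. Since $j\neq n$, one of the following cases applies.
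\begin{itemize}
\item If $j\le2m$, then $t_j\subseteq s_j$, so $\sigma_j(t_j)\le r$.
\item If $j<n$, then $t_j$ is the union of at most $|I_j|\le k_n$ of the sets $s_j^i$, so $\sigma_j(t_j)\le r^*$.
\item If $j>\max\{n,2m\}$, divide $I_n$ into $2^{n!}$ blocks of size $k_n$. By \eqref{eq:sigma},
\[
 \sigma_j(t_j)\le r^*+n!/j!\le r^*+1/(2m).
\]
\end{itemize}
Hence the first coordinate of $\bigwedge_ia_i$ is at most $r^*+1/(2m)<r+1/m$. Together with the first case, this gives $\bigwedge_ia_i\in B_m(x)$.
\end{proof}

\begin{theorem}\label{thm:count}
There are exactly $2^{2^{\aleph_0}}$ of each of the following, where monads are counted up to isomorphism:
\begin{enumerate}
\item varieties of compact semilattices;
\item monads satisfying the conditions of Theorem~\ref{thm:main};
\item {\KZ} monads on $\TOP$ whose algebras are sober, exponentiable and closed under exponentials.
\end{enumerate}
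Moreover, the power set of the continuum order-embeds into the lattice of varieties closed under exponentials.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be a family of $2^{\aleph_0}$ infinite subsets of $\N$ with pairwise finite intersections. For $\mathcal S\subseteq\mathcal A$, let $\V_{\mathcal S}$ consist of the compact semilattices which are $Z$-tame for all $Z\in\mathcal A\setminus\mathcal S$. By Lemma~\ref{lem:tame}, this is a variety closed under exponentials. By Lemma~\ref{lem:indep}, for $Y\in\mathcal A$ we have $M_Y\in\V_{\mathcal S}$ if and only if $Y\in\mathcal S$. So $\mathcal S\mapsto\V_{\mathcal S}$ is an order-embedding. With Proposition~\ref{prop:exist}, this gives the three lower bounds.

By Theorem~\ref{thm:main}, it remains to bound the number of varieties from above. For a compact semilattice $A$ and a patch-continuous $f:A\to\mathbb R$, put
\[
 \delta_f(a,b)=|f(a)-f(b)|+\sup_{c\in A}|f(a\wedge c)-f(b\wedge c)|.
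\]
This pseudometric is patch-continuous by compactness, and its zero set is a congruence. The quotient is therefore a compact semilattice with metrisable patch topology, and $A$ embeds into the product of these quotients. Hence a variety is determined by its metrisable members. There are at most $2^{\aleph_0}$ of these up to isomorphism.
\end{proof}

\section{Cogeneration by the Sierpi\'nski space}
\label{sec:alg}

In this section $\mT$ is a {\KZ} monad with respect to $\ge$ for which $\s$ is an algebra. For a poset $P$, we write $\s^P$ for the cotensor product, that is, the algebraic lattice of monotone maps $P\to\s$. For an algebra $A$, let $\hat A=\s^{\mathrm{Hom}(A,\s)}$, where $\mathrm{Hom}$ refers to homomorphisms, and let $n_A:A\to\hat A$ be the evaluation map. Following \cite[Section~5]{HS17}, $A$ belongs to $\mathsf X_{\mathrm{alg}}$ if $n_A$ is a homeomorphism onto the equaliser
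\begin{equation}\label{eq:alg}
 \{\varphi\in\hat A\mid g(\varphi)=\varphi(g\cdot n_A)\text{ for all }g\in\mathrm{Hom}(\hat A,\s)\}.
\end{equation}
By \cite[Corollary~5.4]{HS17}, all free algebras of $\mF$, $\mF_1$ and $\mF_2$ belong to $\mathsf X_{\mathrm{alg}}$. We show that this list lacks only one monad.

\begin{lemma}\label{lem:homs}
Assume that all algebras are locally compact. Then the homomorphisms $\s^P\to\s$ are the joins of $k<\infty$ finite meets of projections, subject to the following restrictions: $k=0$ is allowed if and only if $0:1\to\s$ is a homomorphism, and $k\ge2$ is allowed if and only if $\vee:\s^2\to\s$ is a homomorphism.
\end{lemma}

\begin{proof}
A continuous map between continuous lattices which preserves all infima is a right adjoint in $\TOP$, hence a homomorphism. So all the listed maps are homomorphisms.

Conversely, let $g:\s^P\to\s$ be a homomorphism. The open set $g^{-1}(1)$ is the equaliser of $g$ and the constant map $1$. It is thus an algebra, and it is compact by \eqref{eq:power}. Hence it is a finite union $\up m_1\cup\dots\cup\up m_k$ of basic open sets, with the $m_i$ pairwise incomparable. If $k=0$, composing $g$ with $\top:1\to\s^P$ shows that $0$ is a homomorphism. If $k\ge2$, consider the map $\s^2\to\s^P$ given by
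\[
 (1,1)\mapsto\top,\qquad(1,0)\mapsto m_1,\qquad(0,1)\mapsto m_2,\qquad(0,0)\mapsto m_1\wedge m_2 .
\]
It preserves all infima, and its composite with $g$ is $\vee$.
\end{proof}

\begin{theorem}\label{thm:four}
The following assertions are equivalent.
\begin{tfae}
\item All algebras are locally compact, and all free algebras belong to $\mathsf X_{\mathrm{alg}}$.
\item $\mT$ is isomorphic to one of $\mF$, $\mF_1$, $\mF_2$ and $\mF_2^+$.
\end{tfae}
\end{theorem}

\begin{proof}
Under either assertion the algebras are locally compact. For $A=TX$, composition with $e_X$ identifies the poset $\mathrm{Hom}(A,\s)$ with $\Omega X$. Then $n_A\cdot e_X$ sends a point to its neighbourhood filter. If $g=p(\pi_{U_1},\dots,\pi_{U_l})$ for a lattice polynomial $p$, the equation in \eqref{eq:alg} reads
\[
 p(\varphi(U_1),\dots,\varphi(U_l))=\varphi(p(U_1,\dots,U_l)).
\]
By Lemma~\ref{lem:homs}, the equaliser therefore consists of those filters $\varphi:\Omega X\to\s$ which preserve $\varnothing$ if $0$ is a homomorphism, and preserve binary unions if $\vee$ is a homomorphism. It is thus $F'X$, where $\mF'$ is one of the four monads in (ii) and does not depend on $X$.

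If (i) holds, we obtain homeomorphisms $TX\cong F'X$ commuting with the units. The units determine the algebras and, by \eqref{eq:kan}, the extensions $\bar f$. Hence $\mT\cong\mF'$.

Conversely, let $\mT$ be one of the four monads. The homomorphism corresponding to $U\in\Omega X$ is $\varphi\mapsto\varphi(U)$, so $n_{TX}$ is the inclusion. The map $0$ is a homomorphism exactly for $\mF_1$ and $\mF_2$; for the other two, test it on the improper filter. The map $\vee$ is a homomorphism exactly for $\mF_2$ and $\mF_2^+$; for the other two, test it on the filter generated by $\s^2\setminus\{(0,0)\}$. Hence $\mF'=\mT$, and (i) holds.
\end{proof}

\end{document}
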